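\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[One certificate for exact KKT relaxations]{One certificate for the exactness and the minimizer ideal of KKT relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semidefinite relaxations of a polynomial optimization problem strengthened by its Karush--Kuhn--Tucker equations. A theorem of Abril Bucero and Mourrain says that they become exact at a finite order, and that the kernel of an optimal moment matrix then generates the ideal of the KKT minimizers, whatever its dimension. We give a short proof. The minimizer ideal has generators whose squares add up to $f-f^*$ on the feasible set, and one application of the Positivstellensatz to this identity yields both the minimum and the ideal. The proof also removes the hypothesis on complex zeros from the original statement about the duality gap.
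\end{abstract}

\maketitle

\section{Introduction}

Let $f,g_1,\dots,g_N\in\R[\xx]=\R[x_1,\dots,x_n]$. We are concerned with the problem
\begin{equation}\label{pb}
\begin{array}{rl}
\displaystyle\inf_{\xx\in\R^n} & f(\xx)\\
\text{s.t.} & g_1(\xx)=\dots=g_e(\xx)=0,\\
& g_{e+1}(\xx)\ge0,\ \dots,\ g_N(\xx)\ge0 .
\end{array}
\end{equation}
Its equalities and inequalities are collected in $\gb=(\gb^0;\gb^+)$, and its feasible set is denoted by $S$.

Lasserre \cite{Las} approximates \eqref{pb} by a hierarchy of semidefinite programs. One may first add equations that minimizers are expected to satisfy, such as those coming from the Karush--Kuhn--Tucker (KKT) conditions. Two questions then arise.
\begin{enumerate}
\item Does the hierarchy reach the minimum at a finite order?
\item Does its solution determine the ideal of the minimizers?
\end{enumerate}
The first was answered in \cite{NDS,DNP,NieJ} under radicality or regularity assumptions. Abril Bucero and Mourrain \cite[Theorems 5.10 and 6.3]{AM} answered both without such assumptions. They introduce slack variables and take a primary decomposition of a gradient ideal. They then lift idempotents and square roots modulo its components, and treat separately the components which miss $S$.

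A shorter route to the first question is available. Nie \cite[Lemma 2.1 and Theorem 4.1]{NieR} showed how to turn an identity valid on the feasible set into certificates of bounded degree, and applied this to finite sets. Mai \cite[\S\S2.6--2.7]{Mai} combined this with interpolation to treat any set on which $f$ has finitely many values. For the real KKT variety, Mai and Magron \cite[\S2.6]{MM} obtain this finiteness from connected components and piecewise differentiable semi-algebraic paths.

These arguments give the optimal value but not the ideal. Kernels of moment matrices are handled by a separate method, which goes back to Lasserre, Laurent and Rostalski \cite{LLR}. It takes a Positivstellensatz certificate for each generator $q$ of a real radical, and descends from the vanishing of a moment $\Lambda(q^{2m})$ to that of $\Lambda(q^2)$. See \cite[Proposition 5.2]{AM} and \cite[\S3.3]{BM1}, and \cite[\S3.2]{BM2} for an extension to quadratic modules. A further step is then needed to pass from the ideal of the feasible set to that of the minimizers.

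\medskip
\noindent\textbf{Contributions.}
We show that the second question needs no separate method.
\begin{itemize}
\item Let $f^*$ be the KKT minimum. We choose generators $p_0,\dots,p_k$ \emph{of the minimizer ideal} so that, for all $\eps>0$, the polynomial
\[
f-f^*-(p_0^2+\dots+p_k^2)+\eps
\]
lies in one fixed truncation of the preordering (Theorem \ref{thm:cert}). This gives exactness, and it forces every $p_j$ into the kernel of every minimizing moment matrix. There is one certificate and no descent.
\item We prove that there are finitely many KKT values by a short computation with a derivation (Lemma \ref{lem:finite}). No slack variables, decomposition into components or paths are involved.
\item We obtain the whole theorem of \cite{AM} (Theorem \ref{thm:main}). The absence of a duality gap, proved there under a condition on the complex zeros of the equations, holds without that condition.
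\end{itemize}
The new ingredient is the choice of generators in Lemma \ref{lem:gen} and their insertion in the certificate. The other devices are borrowed, and are proved again below. Interpolation in the values of $f$ appears in \cite[Lemma 4.5]{AM} and \cite{Mai}, and it is used to describe the minimizer ideal in \cite[Proposition 5.5]{AM}. The identity \eqref{eq:nie} is Nie's. The averaging argument for forms of maximal rank is that of \cite{LLR}. The link between derivations and finiteness of values is classical (see e.g.\ \cite{Osb}). Apart from textbook algebra, the only result we quote is the Krivine--Stengle Positivstellensatz, on which \cite{AM,NieR,Mai} also rely.

\medskip
\noindent\textbf{Content.}
Section 2 fixes the notation. Section 3 deals with the KKT values, Section 4 constructs the certificate, and Section 5 deduces the main theorem. Sections 6 and 7, which give special cases and examples, are not needed for the proof.

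\section{Ideals, preorderings and relaxations}

\subsection{Ideals and preorderings}
A \emph{set of constraints} is a pair $C=(C^0;C^+)$ of finite subsets of $\R[\xx]$. It defines
\[
\Sc(C)=\{\xi\in\R^n\mid c(\xi)=0\ \ \forall c\in C^0,\quad c(\xi)\ge0\ \ \forall c\in C^+\}.
\]
We write $\Vc(\cdot)$ for complex zero sets, $\Ic(K)\subset\R[\xx]$ for the vanishing ideal of $K\subset\R^n$, and $\R[\xx]_t$ for the polynomials of degree at most $t$.

The \emph{truncated preordering} $\Pc_t(C)$ is the convex cone of all sums
\[
\sum_{c\in C^0}h_c\,c+\sum_{J\subset C^+}\sigma_J\prod_{c\in J}c,
\]
where $h_c\in\R[\xx]$, the $\sigma_J$ are sums of squares, and every summand has degree at most $2t$. It increases with $t$ and contains $p^2$ for all $p\in\R[\xx]_t$.

\begin{thm}[Positivstellensatz, {\cite[Corollary 4.4.3]{BCR}}]\label{thm:psatz}
If $r\in\R[\xx]$ vanishes on $\Sc(C)$, then $-r^{2m}\in\Pc_t(C)$ for some integers $m\ge1$ and $t$.
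\end{thm}

\subsection{The two hierarchies}
Let $\Lc_t(C)$ be the convex set of linear forms $\Lambda$ on $\R[\xx]_{2t}$ which are non-negative on $\Pc_t(C)$ and satisfy $\Lambda(1)=1$. For $2t\ge\deg f$, put
\begin{gather*}
f^*_C=\inf_{\xi\in\Sc(C)}f(\xi),\qquad
f^\mu_{t,C}=\inf_{\Lambda\in\Lc_t(C)}\Lambda(f),\\
f^{sos}_{t,C}=\sup\{\gamma\in\R\mid f-\gamma\in\Pc_t(C)\}.
\end{gather*}
If $f-\gamma\in\Pc_t(C)$, then $\Lambda(f)\ge\gamma$ for all $\Lambda\in\Lc_t(C)$. Also, the evaluation $\mathbf 1_\xi$ at any $\xi\in\Sc(C)$ belongs to $\Lc_t(C)$. Hence
\begin{equation}\label{eq:weak}
f^{sos}_{t,C}\le f^\mu_{t,C}\le f^*_C .
\end{equation}
The \emph{moment matrix} $M^t_\Lambda$ of $\Lambda\in\Lc_t(C)$ is the bilinear form $(p,q)\mapsto\Lambda(pq)$ on $\R[\xx]_t$. It is positive semidefinite, so
\begin{equation}\label{eq:ker}
\ker M^t_\Lambda=\{p\in\R[\xx]_t\mid\Lambda(p^2)=0\}.
\end{equation}
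The ideal generated by this kernel is written $(\ker M^t_\Lambda)$.

\begin{defn}
A form $\Lambda\in\Lc_t(C)$ is \emph{minimizing} if $\Lambda(f)=f^\mu_{t,C}$. As in \cite{AM}, it is \emph{optimal for $f$} if it is minimizing and $M^t_\Lambda$ has the largest rank among minimizing forms.
\end{defn}

\section{The variety of KKT points}

In this section we check that $f$ has finitely many KKT values. No other property of the KKT equations enters the proof.

\begin{defn}
Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be new variables. The \emph{KKT ideal} $I_{KKT}\subset\R[\xx,\lambda]$ is generated by
\[
\frac{\partial f}{\partial x_i}-\sum_{j=1}^N\lambda_j\frac{\partial g_j}{\partial x_i}\quad(1\le i\le n),\qquad
g_j\quad(j\le e),\qquad \lambda_jg_j\quad(j>e).
\]
Let $V^\xx_{KKT}\subset\C^n$ be the Zariski closure of the projection of $\Vc(I_{KKT})$ to the $\xx$-space. We set
\begin{gather*}
S_{KKT}=S\cap V^\xx_{KKT},\qquad f^*=\inf_{\xi\in S_{KKT}}f(\xi),\\
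S_{min}=\{\xi\in S_{KKT}\mid f(\xi)=f^*\},\qquad I_{min}=\Ic(S_{min}).
\end{gather*}
\end{defn}

\begin{lem}\label{lem:finite}
The polynomial $f$ takes finitely many values on $V^\xx_{KKT}$.
\end{lem}

\begin{proof}
It suffices to find a non-zero $\varphi\in\R[T]$ with $\varphi(f)\in I_{KKT}$. Indeed, $\varphi(f)$ then vanishes on the projection of $\Vc(I_{KKT})$, hence on its closure.

Suppose there is none. Then $I_{KKT}$ is disjoint from the multiplicative set $\{\varphi(f)\mid\varphi\ne0\}$, and so is some prime ideal $\mathfrak p\supset I_{KKT}$. We compute in the fraction field $L$ of $\R[\xx,\lambda]/\mathfrak p$, where $f$ is transcendental over $\R$. In characteristic zero a derivation extends to any field extension \cite[Ch.~VIII, \S5]{Lang}. So $d/df$ extends from $\R(f)$ to an $\R$-derivation $D$ of $L$.

For each $j$ we have $\lambda_j=0$ or $g_j=0$ in the field $L$, and in both cases $\lambda_jDg_j=0$. The chain rule now gives the contradiction
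\[
1=Df=\sum_i\frac{\partial f}{\partial x_i}Dx_i
=\sum_j\lambda_j\sum_i\frac{\partial g_j}{\partial x_i}Dx_i
=\sum_j\lambda_jDg_j=0 .\qedhere
\]
\end{proof}

\section{Representation by squares of generators}

Throughout this section, $C$ is a set of constraints such that $K=\Sc(C)$ is not empty and $f(K)$ is finite. Thus $K_{min}=\{\xi\in K\mid f(\xi)=f^*_C\}$ is not empty.

\begin{lem}\label{lem:gen}
The ideal $\Ic(K_{min})$ has generators $p_0,\dots,p_k$ such that
\[
f-f^*_C=p_0^2+\dots+p_k^2\quad\text{on }K.
\]
\end{lem}

\begin{proof}
By interpolation on the finite set $f(K)$, there are real polynomials $p_0$ and $w$ in $f$ such that
\[
p_0=\sqrt{f-f^*_C}\ \text{ on }K,\qquad w=1/\sqrt{f-f^*_C}\ \text{ on }K\setminus K_{min}.
\]
Let $p_1,\dots,p_k$ generate $\Ic(K)$. The required identity holds, and all the $p_j$ vanish on $K_{min}$. Conversely, let $p\in\Ic(K_{min})$. Then $p\,(1-wp_0)$ vanishes both on $K_{min}$ and on $K\setminus K_{min}$. So it lies in $(p_1,\dots,p_k)$, and $p\in(p_0,\dots,p_k)$.
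\end{proof}

The squares $p_1^2,\dots,p_k^2$ contribute nothing on $K$. We keep them because the next certificate then controls the whole ideal.

\begin{thm}\label{thm:cert}
Let $p_0,\dots,p_k$ be as in Lemma \ref{lem:gen}. There is an integer $t_0$, at least as large as the degrees of $f,p_0,\dots,p_k$, such that
\begin{equation}\label{eq:cert}
f-f^*_C-\sum_{j=0}^kp_j^2+\eps\in\Pc_{t_0}(C)\qquad\text{for all }\eps>0 .
\end{equation}
\end{thm}

\begin{proof}
The polynomial $r=f-f^*_C-\sum_jp_j^2$ vanishes on $K$. By Theorem \ref{thm:psatz}, $-r^{2m}\in\Pc_{t_0}(C)$ for some $m\ge1$ and $t_0$. Increase $t_0$ so that $r^m$, $f$ and the $p_j$ lie in $\R[\xx]_{t_0}$.

The polynomial $1+T+T^{2m}$ is non-negative on $\R$, since $|T|\le\max(1,T^{2m})$. Being univariate, it is a sum of squares of polynomials of degree at most $m$. Therefore, for every $\eps>0$, both terms on the right of
\begin{equation}\label{eq:nie}
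r+\eps=\eps\Big(1+\frac r\eps+\Big(\frac r\eps\Big)^{2m}\Big)+\eps^{1-2m}\,(-r^{2m})
\end{equation}
belong to $\Pc_{t_0}(C)$.
\end{proof}

\section{Finite convergence and the minimizer ideal}

We begin with the empty case, and then read the minimum and the minimizer ideal from \eqref{eq:cert}.

\begin{prop}\label{prop:empty}
The set $\Sc(C)$ is empty if and only if $\Lc_t(C)$ is empty for all large $t$.
\end{prop}

\begin{proof}
If $\Sc(C)=\emptyset$, Theorem \ref{thm:psatz} with $r=1$ gives $-1\in\Pc_t(C)$ for large $t$, which rules out $\Lambda(1)=1$. If $\xi\in\Sc(C)$, then $\mathbf 1_\xi\in\Lc_t(C)$ for all $t$.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $K=\Sc(C)$ is not empty and that $f(K)$ is finite. Let $t_0$ be as in Theorem \ref{thm:cert}. For all $t\ge t_0$:
\begin{enumerate}
\item $f^{sos}_{t,C}=f^\mu_{t,C}=f^*_C$, and $f^\mu_{t,C}$ is attained in $\Lc_t(C)$;
\item $(\ker M^t_\Lambda)=\Ic(K_{min})$ for every $\Lambda\in\Lc_t(C)$ optimal for $f$.
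\end{enumerate}
\end{thm}

\begin{proof}
Adding $\sum_jp_j^2$ to \eqref{eq:cert} gives $f-f^*_C+\eps\in\Pc_t(C)$ for all $\eps>0$. So equality holds throughout \eqref{eq:weak}, and $\mathbf 1_\xi$ is minimizing for every $\xi\in K_{min}$. This proves (1).

Let $\Lambda$ be optimal for $f$, so that $\Lambda(f)=f^*_C$. Applying $\Lambda$ to \eqref{eq:cert} gives $\sum_j\Lambda(p_j^2)\le\eps$ for all $\eps>0$. Each term is non-negative, hence zero. By \eqref{eq:ker}, the generators $p_j$ of $\Ic(K_{min})$ lie in $\ker M^t_\Lambda$.

Conversely, let $\xi\in K_{min}$. The form $\Lambda'=\frac12(\Lambda+\mathbf 1_\xi)$ is minimizing, and \eqref{eq:ker} gives
\[
\ker M^t_{\Lambda'}=\{p\in\ker M^t_\Lambda\mid p(\xi)=0\}.
\]
Since $M^t_\Lambda$ has maximal rank, this subspace is all of $\ker M^t_\Lambda$. As $\xi$ is arbitrary, $\ker M^t_\Lambda\subset\Ic(K_{min})$.
\end{proof}

The theorem of Abril Bucero and Mourrain follows.

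\begin{thm}\label{thm:main}
Let $C$ be a set of constraints with $S_{min}\subset\Sc(C)\subset S_{KKT}$. If $S_{min}=\emptyset$, then $\Lc_t(C)=\emptyset$ for all large $t$. Otherwise, for all large $t$:
\begin{enumerate}
\item $f^\mu_{t,C}=f^*=\min_{\xi\in S_{KKT}}f(\xi)$, and $f^\mu_{t,C}$ is attained in $\Lc_t(C)$;
\item every $\Lambda\in\Lc_t(C)$ optimal for $f$ satisfies $\Lambda(f)=f^*$ and $(\ker M^t_\Lambda)=I_{min}$;
\item $f^{sos}_{t,C}=f^\mu_{t,C}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:finite}, $f(S_{KKT})$ is finite. So if $S_{min}$ is empty, then $S_{KKT}$ and $\Sc(C)$ are empty, and Proposition \ref{prop:empty} applies. Otherwise Theorem \ref{thm:general} applies to $K=\Sc(C)$, and the two inclusions give $f^*_C=f^*$ and $K_{min}=S_{min}$.
\end{proof}

\begin{remark}\label{rem:compare}
The hypothesis of \cite[Theorem 5.10]{AM} is written $S_{min}\subset\Sc(C)\subset V^\xx_{KKT}\cap\R^n$. It comes with the convention, made at the start of \cite[\S4]{AM}, that the inequalities $C^+$ and $\gb^+$ define the same set. Since $\gb^0$ vanishes on $V^\xx_{KKT}$, these conditions imply ours. Point (3) is obtained there only when $\Vc(C^0)\subset V^\xx_{KKT}$.

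In \cite{AM}, $S_{KKT}$ is introduced as the set $S^\circ$ of points of $S$ which admit multipliers, and Lemma 3.7 there identifies it with $S\cap V^\xx_{KKT}$. The two sets can in fact differ (Example \ref{ex:closure}). Theorem \ref{thm:main} and its proof hold word for word with either one.

No valid case is lost under any reading. Take either definition of $S_{KKT}$, drop the convention on $C^+$, and assume only $\emptyset\ne S_{min}\subset\Sc(C)\subset V^\xx_{KKT}$. By Lemma \ref{lem:finite}, Theorem \ref{thm:general} still applies. If $\Ic(K_{min})=I_{min}$, then $f-f^*$ vanishes on $K_{min}$, and that theorem gives (1)--(3). If $\Ic(K_{min})\ne I_{min}$, it shows that (2) is false.
\end{remark}

\section{Some consequences}

\subsection{The projected KKT ideal}
Let $C^0$ generate $I_{KKT}\cap\R[\xx]$ and let $C^+=\gb^+$. The closure theorem of elimination theory \cite[Ch.~3, \S2]{CLO} gives $\Vc(C^0)=V^\xx_{KKT}$. Thus $\Sc(C)=S_{KKT}$, and Theorem \ref{thm:main} becomes \cite[Theorem 6.3]{AM}. If some minimizer of \eqref{pb} admits multipliers, then $f^*$ is the value of \eqref{pb}. For $N=0$ this is the gradient relaxation of \cite{NDS}.

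\subsection{Cases which need no multipliers}
Theorem \ref{thm:general} applies directly whenever $f(\Sc(C))$ is evidently finite and non-empty. This covers three further applications in \cite[\S6]{AM}:
\begin{itemize}
\item $C=\gb$, when $S$ is finite;
\item $C=(\gb^0\cup\{f-a\};\gb^+)$, when the minimum $a$ of \eqref{pb} is known and attained;
\item $C=\gb$ and $f=0$, where the kernel generates $\Ic(S)$.
\end{itemize}

\section{Two examples}

\begin{example}
We write out the certificate in a case where the minimizers form an unbounded curve. Let $f=xy$, with the single constraint $q=xy(xy-1)=0$. On $\Vc(q)$ we have $\nabla f=(2xy-1)\nabla q$. Hence $V^\xx_{KKT}=\Vc(q)$, $f^*=0$ and $I_{min}=(xy)$.

Take $C^+=\emptyset$ and $C^0=\{c\}$ with $c=(1+x^2)q^2$. Then $\Sc(C)=S_{KKT}$, although $\Vc(C^0)\not\subset V^\xx_{KKT}$. With $p_0=xy$ and $p_1=q$,
\[
f-p_0^2-p_1^2+\eps=\frac{(q-2\eps)^2}{4\eps}+\Big(1+\frac1{4\eps}\Big)\big((xq)^2-c\big)\in\Pc_5(C).
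\]
So for $t\ge5$ both relaxations have value $0$, and the kernel of any optimal form generates $(xy)$.

One cannot take $\eps=0$ at any order. If $f=\sigma+hc$ with $\sigma$ a sum of squares, then $\sigma(1,0)=0$. Both $\sigma$ and $hc$ then have zero gradient at $(1,0)$, whereas $\nabla f(1,0)=(0,1)$.
\end{example}

\begin{example}\label{ex:closure}
This example explains the distinction made in Remark \ref{rem:compare}. Consider
\[
\min\ y\quad\text{s.t.}\quad xy(y-1)=0,\quad (y-1)(x^2+y^2)\ge0 .
\]
The origin lies in $S$, and every other point of $S$ has $y\ge1$. Both constraint gradients vanish at the origin, so it admits no multipliers. The point $(1,1)$ admits $\lambda=(1,0)$. Thus the minimum of $f$ on $S^\circ$ is $1$.

For $a\ne0$, the point $(a,0)$ solves the KKT equations with $\lambda=(-1/a,0)$. Hence the origin lies in $S\cap V^\xx_{KKT}$, and the relaxations of Section 6.1 stabilize at $0$. For these relaxations, the KKT minimum must therefore be taken over $S\cap V^\xx_{KKT}$ and not over $S^\circ$.
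\end{example}

\end{document}
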